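\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite,geometry}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Sharp bounds on the stochastic gravitational wave spectrum\\ for arbitrary expansion histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of primordial gravitational waves in the squeezed vacuum state is studied for a flat universe with an arbitrary time-dependent equation of state $w$ after inflation. The present accelerating stage is included. Histories are compared at equal comoving Hubble rate. For any two decelerating histories, the logarithm of the ratio of the transfer functions is shown to equal an integral of the difference of $2/(1+3w)$ against a kernel lying strictly between $0$ and $4$. Neither constant can be improved. A stiffer history therefore gives a larger transfer function at every frequency. Among all histories with $-1/3<w_-\leqslant w\leqslant w_+$ during reheating, however rapidly $w$ varies, those with constant $w$ are exactly extremal. The upper bound also holds when there are intermediate stages of inflation. The slope of the envelope of the spectrum is bounded by the total variation of $2/(1+3w)$, so reheating cannot make the envelope oscillate if $w$ is monotonic. Explicit error bounds carry the results over to the exact quantum state.
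\end{abstract}

\noindent
{\bf keywords}: gravitational waves, squeezed state, stochastic background, reheating, accelerating universe

\section{Introduction}

Gravitational waves interact so weakly that those produced in the early universe still carry a record of the expansion they have passed through. Inflation generates a stochastic background of such waves by amplifying vacuum fluctuations \cite{gen}, and leaves them in a squeezed vacuum state \cite{gs}. The amount of squeezing, and with it the present amplitude, depends on the equation of state $w$ between inflation and nucleosynthesis. Very little is known about this function.

Malsawmtluangi and Suresh \cite{ms} estimated the squeezing parameter for five successive power-law stages, ending with the present acceleration. They reported an enhanced amplitude, oscillations at high frequency, and an influence of reheating on the whole spectrum. Their estimate takes the squeezing parameter to be the number of e-folds spent outside the Hubble radius, and has no error bound.

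More accurate results are available for special classes of histories. The enhancement caused by a stiff stage was studied in Ref.~\cite{gio}. Boyle and Steinhardt, and Boyle and Buonanno, gave a transfer function that holds when $w$ changes slowly at horizon entry \cite{bs}. Exact Bessel solutions exist for one stage of constant $w$ \cite{ft,bb} and for a sequence of such stages \cite{smsb}, and other histories have been integrated numerically \cite{wk,kmmp,wwx}. These studies support the familiar rule that stiff matter raises the spectrum and soft matter lowers it. They do not establish the rule for a general $w$, and there is reason for caution: an oscillating expansion rate can resonate with the waves and produce peaks and troughs \cite{ys}.

Rigorous bounds on Bogoliubov coefficients have been obtained by Visser and Boonserm \cite{vb}. They involve the absolute value of the departure from a solvable problem, so they do not say which of two histories produces more gravitons. Recently Ageeva and Stepanov \cite{as} used trace identities for moments of the spectrum to bound graviton production from below, in universes that contract and re-expand between static regions.

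In this paper we determine, at each frequency, the exact range of the spectrum over all histories whose equation of state lies between two given limits. The limits may themselves depend on the epoch. The result follows from an identity, Eq.~\eqref{main}, whose kernel we prove to be positive and bounded. No horizon-crossing, adiabatic or perturbative approximation is made. The proof uses an invariant disc for a complex Riccati equation, a device found in Ref.~\cite{fs}, together with the value-function argument of optimal control. To our knowledge the identity, the bounds on its kernel and the resulting extremal property are new.

\section{Expansion histories of the universe}

Consider a flat Friedmann-Lema\^itre-Robertson-Walker universe with scale factor $a(\eta)$, equal to $1$ at the present conformal time $\eta_0$. A prime denotes $d/d\eta$. The comoving Hubble rate $\cH=a'/a$ obeys
\begin{equation}\label{fr}
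\cH'=-q\cH^2,\qquad \frac{a''}{a}=(1-q)\cH^2,\qquad q=\frac{1+3w}{2}.
\end{equation}
We assume that $\cH$ is positive and continuous, and that $w$ is bounded and piecewise continuous. The history is divided into four stages.

The inflationary stage ends at $\eta_e$, when $\cH=\cH_e$. It enters only through the state of the waves at that time.

The reheating stage, $\eta_e\leqslant\eta\leqslant\eta_R$, stands for the whole of the unknown expansion. Here $w$ is arbitrary, subject only to $\cH\geqslant k_R\equiv\cH(\eta_R)$.

The radiation and matter stage, $\eta_R\leqslant\eta\leqslant\eta_a$, has any $q\geqslant0$.

The accelerating stage, $\eta_a\leqslant\eta\leqslant\eta_0$, has $q\leqslant0$. We require that
\begin{equation}\label{acc}
\int_{\eta_a}^{\eta_0}\frac{a''}{a}\,d\eta<\cH_a\equiv\cH(\eta_a).
\end{equation}
Our universe meets this condition. Since $a''/a=\cH'+\cH^2$ and $\cH\leqslant H_0$ in this stage, the integral is at most $H_0[1-\ln a(\eta_a)]-\cH_a$. For $\Omega_m=0.3$ and $\Omega_\Lambda=0.7$ one has $a(\eta_a)=(3/14)^{1/3}$ and $\cH_a\simeq0.87H_0$, while the integral is below $0.65H_0$.

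Histories that are compared have the same $\cH_e$ and share the last two stages. Either of those stages may be empty.

We call a history \emph{decelerating} if $q$ is bounded below by a positive constant during reheating. Then $\cH$ can serve as a clock, and the history is specified by
\begin{equation}\label{alpha}
\alpha(\cH)=\frac{2}{1+3w(\cH)}=-\frac{d\ln a}{d\ln\cH}.
\end{equation}
A \emph{reference history}, marked by an asterisk, is a decelerating history for which $\alpha_*$ is given on all of $\cH\geqslant k_R$ and lies between two positive constants.

\section{Primordial gravitational waves}

In the absence of anisotropic stress, each polarization obeys $h''+2\cH h'+k^2h=0$. Put $s=k\eta$ and $b=\cH/k$, let a dot denote $d/ds$, and define $p=-\dot h$. Then
\begin{equation}\label{sys}
\dot h=-p,\qquad \dot p=h-2bp,\qquad \dot b=-qb^2 .
\end{equation}
For a real solution $h^2+p^2$ never increases, since its derivative is $-4bp^2$.

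\subsection{Spectrum in the squeezed vacuum state}

Normalize the quantum mode $h_k$ so that $\mu_k=ah_k$ tends to $e^{-is}$ in the remote past. The Bogoliubov coefficients are $u_k=(\mu_k+i\dot\mu_k)/2$ and $v_k^*=(\mu_k-i\dot\mu_k)/2$. They define the squeezing parameter $r_k$ and the squeezing angle $\phi_k$ through $|v_k|=\sinh r_k$ and $\arg(u_kv_k)=2\phi_k$. With this convention $r_k$ is constant during radiation domination. Ref.~\cite{ms} uses $a\dot h_k$ in place of $\dot\mu_k$, which changes $r_k$ only by $O(b)$.

The present power spectrum and spectral energy density are
\begin{equation}\label{spec}
P_h=\frac{16Gk^2}{\pi}\left(\cosh2r_k+\sinh2r_k\cos2\phi_k\right),\qquad
\Omega_{gw}=\frac{8Gk^4}{3\pi H_0^2}\sinh^2r_k .
\end{equation}
Thus $r_k$ fixes both the energy density and the envelope of the oscillating amplitude.

For any solution of Eq.~\eqref{sys}, put
\begin{equation}\label{L0}
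L_0=p(s_0)-(b_0-i)h(s_0),\qquad b_0=H_0/k .
\end{equation}
For a real solution, $|L_0|^2$ is the present value of $\mu^2+\dot\mu^2$, where $\mu=ah$. For the complex conjugate of the quantum mode, $|L_0|=2\sinh r_k$.

Let $T(k)$ and $S(k)$ be the values of $|L_0|^2$ for the data $(h,p)=(1,0)$ and $(0,1)$ at $\eta_e$. We call $T$ the transfer function. If the quantum mode has data $(h_e,p_e)$ at $\eta_e$, linearity gives
\begin{equation}\label{tri}
\left|\,2\sinh r_k-|h_e|\sqrt T\,\right|\leqslant|p_e|\sqrt S .
\end{equation}
Modes far outside the Hubble radius at $\eta_e$ are frozen, with $p_e/h_e\to0$. In this limit
\begin{equation}\label{frozen}
\sinh r_k=\tfrac12|h_e|\sqrt T,\qquad \Omega_{gw}=\frac{k^2}{24H_0^2}P_T(k)\,T(k),
\end{equation}
where $P_T=16Gk^2|h_e|^2/\pi$ is the primordial spectrum. We first obtain exact results for $T$, and restore $p_e$ in Sec.~\ref{quantum}.

\subsection{Evolution of the squeezing in a decelerating universe}\label{disc}

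Fix a decelerating history. Let $z=\sigma-i\kappa$ be the solution of
\begin{equation}\label{ric}
\dot z=1-2bz+z^2,\qquad z(s_0)=b_0-i,
\end{equation}
integrated backward in time. Since $\dot\kappa=2(\sigma-b)\kappa$, $\kappa$ stays positive. By Eqs.~\eqref{sys} and \eqref{ric}, $L=p-zh$ obeys $\dot L=(z-2b)L$. Hence the solution that passes through the real point $(h,p)$ at time $s$ has $|L_0|^2$ equal to
\begin{equation}\label{U}
U(s;h,p)=|p-zh|^2\exp\left[2\int_s^{s_0}(\sigma-2b)\,ds'\right].
\end{equation}
Differentiating at fixed $(h,p)$ gives
\begin{equation}\label{K}
K\equiv\partial_s\ln U=2\re\zeta,\qquad \zeta=\frac{zp+h-2bp}{zh-p}.
\end{equation}
We now bound $K$ in three steps.

\medskip\noindent\emph{Step 1: $z$ stays in a disc.} Put $\delta=z-b+i$. Then $\dot\delta=\delta^2-2i\delta-(1-q)b^2$, and so
\begin{equation}\label{del}
\frac{d|\delta|^2}{ds}=2\re\delta\,\left[|\delta|^2-(1-q)b^2\right].
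\end{equation}
In the accelerating stage $q\leqslant0$ and $b\geqslant b_a=\cH_a/k$. As long as $|\delta|\leqslant b_a$, Eq.~\eqref{del} shows that $|\delta|$ changes at a rate of at most $(1-q)b^2$. Now $\delta(s_0)=0$, and the integral of $(1-q)b^2$ over this stage is less than $b_a$ by Eq.~\eqref{acc}. Therefore $|\delta(s_a)|<b_a$.

For earlier times put $\Delta=|\delta|^2-b^2$. Eq.~\eqref{del} and $\dot b=-qb^2$ give
\begin{equation}
\dot\Delta=2(\sigma-b)\Delta+2qb^2\sigma .
\end{equation}
Suppose that $\Delta$ had a last zero $s_1$ before $s_a$. On $(s_1,s_a]$ we would have $\Delta<0$, which implies $\sigma>0$. Since $q\geqslant0$, the function $\Delta\exp[-2\int(\sigma-b)ds]$ would be non-decreasing there. This contradicts $\Delta(s_1)=0>\Delta(s_a)$. Thus
\begin{equation}\label{inv}
|z-b+i|<b\qquad\text{for all } s\leqslant s_a .
\end{equation}
These estimates also show that $z$ does not blow up.

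\medskip\noindent\emph{Step 2: the wave stays in a cone.} For a real solution put $D=h^2+p^2-2bhp$. Eq.~\eqref{sys} gives
\begin{equation}\label{D}
\dot D=-(2+q)\,bD+qb\,(h^2+p^2).
\end{equation}
A solution that starts with $D>0$ therefore keeps $D>0$ while $q\geqslant0$. The data $(1,0)$ and $(0,1)$ both have $D=1$.

\medskip\noindent\emph{Step 3: the two are linked by an identity.} For all real $(h,p)\neq0$,
\begin{equation}\label{id}
|\zeta-b-i|^2-b^2=\frac{D\,\Delta}{|p-zh|^2}.
\end{equation}
By homogeneity and continuity it is enough to check this for $h=1$. Then
\begin{equation}\label{zeta}
\zeta=p+\frac{D}{z-p}.
\end{equation}
For any complex $E$ one has $|p+E|^2-2b\re(p+E)+1=|E|^2+2(p-b)\re E+D$. Using this with $E=D/(z-p)$ and with $E=z-p$, we find
\[
|\zeta|^2-2b\re\zeta+1=\frac{D\,(|z|^2-2b\sigma+1)}{|z-p|^2},\qquad \im\zeta=\frac{D\kappa}{|z-p|^2}.
\]
Subtracting twice the second equation from the first gives Eq.~\eqref{id}, because $\Delta=|z|^2-2b\sigma+1-2\kappa$.

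\medskip
If $D>0$, Eqs.~\eqref{inv} and \eqref{id} place $\zeta$ in the open disc with centre $b+i$ and radius $b$. Consequently
\begin{equation}\label{Kb}
0<K<4b\qquad\text{whenever } D>0 \text{ and } s\leqslant s_a .
\end{equation}

\section{Amplitude and spectral energy density}

\subsection{Comparison of two histories}

Take a reference history and measure its dimensionless conformal time by
\begin{equation}
x=k\int_{\cH}^\infty\alpha_*(\tilde\cH)\,\frac{d\tilde\cH}{\tilde\cH^2}.
\end{equation}
Let $b_*(x)$, $U_*(x;h,p)$ and $K_*(x;h,p)$ be the quantities of Sec.~\ref{disc} for this history. For any second history, define $x(s)$ during reheating by $b_*(x(s))=b(s)$. This is the time at which the reference has the same $\cH$, and $\dot x=q\alpha_*$ almost everywhere.

Let $(h,p)$ be the solution in the second history that starts from $(1,0)$, and consider
\[
F(s)=U_*\big(x(s);h(s),p(s)\big).
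\]
At $\eta_e$ this equals $T_*$. At $\eta_R$ it equals $T$, because the later stages are shared. Since $b=b_*$, the vector $(h,p)$ moves at each instant exactly as a reference solution would, and $U_*$ is constant along reference solutions. Only the rate of the clock differs. Hence
\begin{equation}\label{F}
\frac{d\ln F}{ds}=(\dot x-1)\,K_* .
\end{equation}

If the second history is decelerating, Eq.~\eqref{D} gives $D>0$, and Eq.~\eqref{Kb} applies to $K_*$. Also $\dot x=\alpha_*/\alpha$ and $ds=-(\alpha/b)\,d\ln\cH$. Integrating Eq.~\eqref{F} and writing $\cK=K_*/b$, we obtain the main result. \emph{For any two decelerating histories and every $k>0$,}
\begin{equation}\label{main}
\boxed{\;\ln\frac{T(k)}{T_*(k)}=\int_{k_R}^{\cH_e}\cK(k,\cH)\left[\frac{2}{1+3w_*(\cH)}-\frac{2}{1+3w(\cH)}\right]\frac{d\cH}{\cH},\qquad 0<\cK<4 .\;}
\end{equation}
The kernel depends on both histories, but its bounds depend on neither. The horizon-crossing approximation amounts to setting $\cK=2$ for $\cH<k$ and $\cK=0$ for $\cH>k$.

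Positivity of $\cK$ orders the spectra. \emph{For every $k>0$,}
\begin{align}
w\geqslant w_*(\cH)\ \text{ throughout reheating}\quad&\Longrightarrow\quad T(k)\geqslant T_*(k),\label{low}\\
w\leqslant w_*(\cH)\ \text{ throughout reheating}\quad&\Longrightarrow\quad T(k)\leqslant T_*(k).\label{up}
\end{align}
Both bounds are attained by the reference history, and by no other decelerating history. The hypothesis of Eq.~\eqref{low} already makes the second history decelerating. That of Eq.~\eqref{up} does not, and Appendix~\ref{appA} proves that Eq.~\eqref{up} holds with no lower limit on $w$. Any number of further inflationary stages is therefore allowed.

The constants in Eq.~\eqref{main} are the best possible. Suppose that, just after some instant, a very stiff stage ($\alpha_*\to0$) lowers $\cH$ to a value far below $k$, and that the history ends there. The stage takes negligible time, so $z\to-i$ at that instant. Eq.~\eqref{K} then gives $\cK\to4p^2/(h^2+p^2)$. If the earlier expansion is radiation dominated, this ratio sweeps through $[0,4]$ as $k$ varies.

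\subsection{Bounds for the exact quantum state}\label{quantum}

Let $k\geqslant\cH_a$, which includes every mode now inside the Hubble radius. Appendix~\ref{appB} shows that in any decelerating history
\begin{equation}\label{zb}
|z|\geqslant1/c\quad\text{for } s\leqslant s_a,\qquad c=1+\sqrt2 .
\end{equation}
By Eq.~\eqref{U}, $S/T=|z(s_e)|^{-2}\leqslant c^2$. For the non-decelerating histories allowed in Eq.~\eqref{up}, Appendix~\ref{appA} gives $S\leqslant c^2T_*$ instead.

The dependence of $T_*$ on the starting time is also controlled. We have $T_*=U_*(x_e;1,0)$ and $K_*(x;1,0)=2\re(1/z)\in(0,2c]$. Hence the limit $T_*^\infty$ of $T_*$ as $\cH_e\to\infty$ exists, and
\begin{equation}
T_*^\infty\leqslant T_*\leqslant e^{2cx_e}\,T_*^\infty,\qquad x_e\leqslant(\sup\alpha_*)\,k/\cH_e .
\end{equation}
This limit is the usual transfer function, computed with the solution that is regular at $\cH=\infty$.

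Now let $w_-(\cH)\leqslant w\leqslant w_+(\cH)$ for two reference histories, and suppose that $\epsilon=|p_e/h_e|\leqslant1/c$. Eqs.~\eqref{spec}, \eqref{tri}, \eqref{low} and \eqref{up} give
\begin{equation}\label{qb}
(1-c\epsilon)^2\,T_-^\infty\;\leqslant\;\frac{4\sinh^2r_k}{|h_e|^2}=\frac{24H_0^2\,\Omega_{gw}}{k^2P_T}\;\leqslant\;(1+c\epsilon)^2e^{2cx_e}\,T_+^\infty ,
\end{equation}
where $x_e$ refers to $w_+$. For de Sitter inflation $h_k\propto(1+is)e^{-is}$ with $s=-k/\cH$, so $\epsilon<k/\cH_e$. All the corrections are then of order $k/\cH_e$. From here on we take the limit $k/\cH_e\to0$.

\subsection{Extremal spectra}

Let the radiation stage begin at $\eta_R$, and put $y=k/k_R=f/f_R$, where $f$ is the present frequency. The effect of reheating is measured by
\begin{equation}\label{R}
\cR=\left[\frac{k^2(\mu^2+\dot\mu^2)}{a'^2}\right]_{\eta_R}=\left[y^2h^2+(h-yp)^2\right]_{\eta_R},
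\end{equation}
for the solution that starts from $(1,0)$. For instantaneous reheating $\cR=1$.

The mode equation $\ddot\mu+\mu=a''\mu/(ak^2)$ gives $|d\ln(\mu^2+\dot\mu^2)/ds|\leqslant|a''|/(ak^2)$. The present spectrum therefore satisfies
\begin{equation}\label{today}
e^{-\Lambda/k}\leqslant\frac{\Omega_{gw}}{\Omega_{pl}\,\cR}\leqslant e^{\Lambda/k},\qquad
\Omega_{pl}=\frac{P_T\,a'(\eta_R)^2}{24H_0^2},\qquad \Lambda=\int_{\eta_R}^{\eta_0}\frac{|a''|}{a}\,d\eta .
\end{equation}
Here $\Omega_{pl}$ is the usual radiation plateau. The scale $\Lambda$ depends only on the known history and receives no contribution from pure radiation. It is negligible compared with the wave numbers seen by interferometers.

For constant $w$, the regular solution at $\eta_R$ is known in closed form \cite{bs,ft}:
\begin{equation}\label{bes}
(h,p)=\Gamma(\nu+1)\left(\frac{2}{\alpha y}\right)^{\nu}\big(J_\nu(\alpha y),\,J_{\nu+1}(\alpha y)\big),\qquad \nu=\alpha-\tfrac12 .
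\end{equation}
Let $\cR_w(y)$ be the corresponding value of Eq.~\eqref{R}. Apply Eqs.~\eqref{low} and \eqref{up} with the last two stages empty. \emph{For constants $-1/3<w_-\leqslant w_+$ and every reheating history with $w_-\leqslant w\leqslant w_+$,}
\begin{equation}\label{ext}
\cR_{w_-}(y)\leqslant\cR\leqslant\cR_{w_+}(y)\qquad\text{for all } y>0 .
\end{equation}
The upper bound needs only $w\leqslant w_+$. By continuity in $w$, every intermediate value occurs, so Eq.~\eqref{ext} is the exact range of $\cR$. In particular, $w\leqslant1/3$ implies $\cR\leqslant1$.

For $0\leqslant w\leqslant1$, Eq.~\eqref{ext} implies the elementary bounds
\begin{equation}\label{elem}
\max\left\{1-y^2,\ \frac{9}{16y^2}\left(1-\frac{1}{2y^2}\right)\right\}\leqslant\cR\leqslant
\min\left\{1+\frac{y^2}{2},\ \frac4\pi\left(y+\frac1y\right)\right\}.
\end{equation}
To obtain the first entries, note that Eq.~\eqref{bes} obeys $dh/dy=-\alpha p$ and $dp/dy=\alpha(h-2p/y)$. It follows that
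\[
\frac{d\cR_w}{dy}=(1-\alpha)\left[2y(h^2+p^2)-2hp\right].
\]
The integral of the bracket from $0$ to $y$ is at most $y^2$, since $h^2+p^2\leqslant1$ and $\int_0^y2hp\,dy=(1-h^2)/\alpha\geqslant0$. Now set $\alpha=2$ and $\alpha=1/2$.

The second entries follow from Sonin's classical argument. With $x=\alpha y$, the function $m=x^\alpha h$ obeys $m_{xx}+\omega^2m=0$, where $\omega^2=1-\alpha(\alpha-1)/x^2$. Moreover $\cR_w=y^2x^{-2\alpha}(m^2+m_x^2)$. Where $\omega^2>0$, the quantity $Q=m^2+m_x^2/\omega^2$ has derivative $-m_x^2(\omega^2)_x/\omega^4$. For $\alpha=1/2$, $Q$ increases to $2/\pi$, and $m^2+m_x^2\leqslant\omega^2Q$. For $\alpha=2$, $Q$ decreases to $9$, and $m^2+m_x^2\geqslant\omega^2Q$. Where $\omega^2\leqslant0$ the lower bound is trivial.

\subsection{Oscillations of the envelope}

Consider a decelerating history, continued by $\alpha=1$ for $\cH<k_R$. The expression $k^2(\mu^2+\dot\mu^2)/a'^2$ is constant in this radiation stage, so $\cR$ may be evaluated at any later time. By Eq.~\eqref{sys}, $\cR$ depends only on $\alpha$ as a function of $k/\cH$. Replacing $k$ by $\lambda k$ is therefore the same as replacing $\alpha(\cH)$ by $\alpha(\lambda\cH)$.

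Let $V_\uparrow$ and $V_\downarrow$ be the total rise and the total fall of $\alpha$ as $\cH$ increases. For $\lambda>1$, the positive and negative parts of $\alpha(\lambda\cH)-\alpha(\cH)$ have integrals over $\ln\cH$ of at most $V_\uparrow\ln\lambda$ and $V_\downarrow\ln\lambda$. Eq.~\eqref{main} then gives, for all $k_2>k_1$,
\begin{equation}\label{tilt}
-4V_\uparrow\;\leqslant\;\frac{\ln\cR(k_2)-\ln\cR(k_1)}{\ln k_2-\ln k_1}\;\leqslant\;4V_\downarrow .
\end{equation}
If $w$ is monotonic in time, one of $V_\uparrow$ and $V_\downarrow$ vanishes, and $\cR$ is monotonic in frequency. This holds however abrupt the transitions are.

\section{Results and discussion}

The first question raised in Ref.~\cite{ms} is the size of the enhancement. An increase of about $60\%$ in amplitude was attributed there to squeezing. At equal $P_T$, however, the squeezed-state and transfer-function calculations describe the same mean spectrum \cite{ps}, as Eq.~\eqref{frozen} shows. The crests of the amplitude in Eq.~\eqref{spec} exceed its root mean square by less than a factor $\sqrt2$. An enhancement of the mean must come from the expansion history, and Eq.~\eqref{ext} gives its largest possible value.

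For $w\leqslant1$ the maximum is reached by uninterrupted kination. The factor $4/\pi$, known for that model \cite{bb}, is thus the optimal high-frequency constant over all such histories. No tuning of $w$ to the frequency of the wave can exceed it. This is consistent with the resonances of Ref.~\cite{ys}. By Eq.~\eqref{fr}, wiggles of fixed relative size in $\cH$ require excursions of $w$ that grow as $k/\cH$, and so leave any bounded range.

The second question concerns the oscillations, which are of two kinds. Those from $\cos2\phi_k$ in Eq.~\eqref{spec} occur in every history, and distinguishing them from a stationary background is not practical \cite{afp}. Oscillations of the envelope survive averaging over the phase. Eq.~\eqref{tilt} bounds their slope. It shows that a local maximum or minimum of $\cR$, in a decelerating universe, requires a non-monotonic equation of state.

The third question is how far the influence of reheating extends. For $0\leqslant w\leqslant1$, Eq.~\eqref{elem} gives $|\cR-1|\leqslant(f/f_R)^2$. Well below $f_R$, reheating therefore has almost no effect on the graviton number in the radiation stage. Within a given model of inflation it can still shift $P_T(k)$, by changing which comoving scale corresponds to a given frequency. That is a separate effect.

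The bounds also give detection limits that need no model of reheating. Take $P_T\leqslant7.6\times10^{-11}$, which is the limit from the microwave background \cite{bk} extended to high frequency with no blue tilt. Then $\Omega_{pl}\lesssim3\times10^{-16}$. If $w\leqslant1/3$, the spectrum cannot rise above this plateau. If $w\leqslant1$ and radiation dominates by a temperature of $4$ MeV, so that $f_R\gtrsim7\times10^{-11}$ Hz, Eq.~\eqref{elem} gives
\[
\Omega_{gw}(30\ {\rm nHz})\lesssim2\times10^{-13},\qquad \Omega_{gw}(1\ {\rm mHz})\lesssim6\times10^{-9}.
\]
Conversely, suppose that $P_T$ is known and $\cR>\cR_{w_+}(y)$ is measured at a single frequency. Then $w$ must have exceeded $w_+$ at some time before $\eta_R$.

It is essential that histories be compared at equal $\cH$. The ordering fails if they are compared at equal scale factor. To see this, let $\cH$ drop abruptly to $kb$ with $b<1$, stay constant for $N$ e-folds, and then drop abruptly to a value far below $k$. Solving Eq.~\eqref{sys} at constant $b$ gives
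\begin{equation}
T=e^{-2N}\left[1+\frac{b}{\varpi}\sin2\vartheta+\frac{2b^2}{\varpi^2}\sin^2\vartheta\right],\qquad \varpi=\sqrt{1-b^2},\quad \vartheta=\frac{\varpi N}{b}.
\end{equation}
With the late history fixed, raising $w(a)$ during the second drop raises $b$ at fixed $N$. But $T$ oscillates as a function of $b$, so it can decrease. By continuity the same is true of nearby decelerating histories with finite $w$. The example also shows that $w_->-1/3$ is needed in Eq.~\eqref{ext}, since $T\to0$ as $N\to\infty$.

\section{Conclusions}

We have shown that the transfer function of primordial gravitational waves is a monotonic functional of the equation of state, when the latter is regarded as a function of the comoving Hubble rate. The statement is exact for decelerating reheating, holds at every frequency, and includes the present acceleration. Spectra previously computed for constant $w$ thereby become the optimal bounds for all time-dependent histories in the same range. The same identity bounds the slope of the envelope, and Eq.~\eqref{qb} transfers the bounds to the squeezing parameter of the exact quantum state.

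We have worked in linear theory and, as in Refs.~\cite{ms,smsb}, neglected anisotropic stress. Damping by free-streaming particles \cite{wein} is therefore not included. The quantum bounds are sharp only for $k\ll\cH_e$, and do not describe the ultraviolet tail from modes that never leave the Hubble radius.

\appendix
\section{Upper bound with intermediate inflation}\label{appA}

Assume only that $w\leqslant w_*(\cH)$. Then $x(s)$ is Lipschitz and $\dot x\leqslant1$ almost everywhere. However, $x$ may decrease and $D$ may become negative. Let $\psi=(h,p)$ start from $(1,0)$ or $(0,1)$, so that $|\psi|\leqslant1$ at all later times. We need two facts about the reference history.

First, for real $(h,p)\neq0$,
\begin{equation}\label{crit}
K_*(\xi;h,p)=0\quad\Longrightarrow\quad p\,(p-\sigma h)<0,
\end{equation}
where $\sigma$ and $D$ are evaluated at the reference time $\xi$. Indeed, $D>0$ is excluded by Eq.~\eqref{Kb}. Hence $D\leqslant0$, which forces $hp>0$, and we may take $h=1$ and $p>0$. Eq.~\eqref{zeta} then gives $0=p+D(\sigma-p)/|z-p|^2$. This requires $D<0$ and $\sigma>p$.

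Second, $U_*(\xi;0,1)\to0$ as $\xi\to0$. The reference solution with these data obeys $d(a^2p)/dx=a^2h$, with $|h|,|p|\leqslant1$. At a later time $x_1$ it therefore has
\[
|h|\leqslant x_1,\qquad |p|\leqslant x_1+a^2(\xi)/a^2(x_1),
\]
and its norm cannot increase afterwards. Since $\alpha_*$ is bounded below, $a(\xi)\to0$. The claim follows on letting $\xi\to0$ and then $x_1\to0$.

By Eq.~\eqref{Kb}, both $U_*(\xi;1,0)$ and $U_*(\xi;0,1)$ increase with $\xi$. Fix $\gamma>1$. The second fact and the triangle inequality for $\sqrt{U_*}$ let us choose $x_0$, with $0<x_0<\min_sx(s)$, such that
\begin{equation}\label{x0}
U_*(x_0;\psi)\leqslant\gamma T_*\qquad\text{whenever }|\psi|\leqslant1 .
\end{equation}
Now define
\begin{equation}
W(s)=\max_{0\leqslant\lambda\leqslant1}U_*\big(\xi_\lambda(s);\psi(s)\big),\qquad \xi_\lambda=x_0+\lambda\,[x(s)-x_0].
\end{equation}
This function is Lipschitz. At almost every $s$, its derivative equals that of $U_*(\xi_\lambda;\psi)$ with $\lambda$ held at a maximizing value, because the difference of the two functions has a minimum there. The true motion of $\psi$ differs from the reference motion at $\xi_\lambda$ only by the term $2[b_*(\xi_\lambda)-b]\,p$ in $\dot p$. Thus
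\begin{equation}
\frac{\dot W}{W}=(\lambda\dot x-1)\,K_*+4\,[b_*(\xi_\lambda)-b]\,\frac{p\,(p-\sigma h)}{|p-zh|^2},
\end{equation}
with $K_*$ and $z$ evaluated at $\xi_\lambda$. There are three cases.
\begin{itemize}
\item If $\lambda=1$, maximality gives $K_*\geqslant0$, and the second term vanishes. Hence $\dot W\leqslant0$.
\item If $0<\lambda<1$, then $K_*=0$ and $b_*(\xi_\lambda)>b$. Hence $\dot W<0$ by Eq.~\eqref{crit}.
\item If $\lambda=0$, then $W\leqslant\gamma T_*$ by Eq.~\eqref{x0}.
\end{itemize}
It follows that $W(s_R)\leqslant\max\{W(s_e),\gamma T_*\}$. For the two choices of initial data, $W(s_e)$ equals $T_*$ and $S_*$ respectively, while $W(s_R)$ is at least $T$ and $S$. Letting $\gamma\to1$ gives
\[
T\leqslant T_*,\qquad S\leqslant\max\{S_*,T_*\}.
\]
The first inequality is Eq.~\eqref{up}. For $k\geqslant\cH_a$, the second and Eq.~\eqref{zb} give $S\leqslant c^2T_*$.

\section{Lower bound on $|z|$}\label{appB}

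When $b\leqslant1$, Eq.~\eqref{inv} gives $|z|>\sqrt{1+b^2}-b\geqslant\sqrt2-1$. When $b>1$, put $g=|z-1|^2/\kappa$. Eq.~\eqref{ric} gives
\begin{equation}
\dot g=\frac{2(b-1)(1-|z|^2)}{\kappa}.
\end{equation}
The set $g\leqslant2$ is the disc $|z-1+i|\leqslant1$, on which $|z|\geqslant\sqrt2-1$.

Suppose that $|z|<\sqrt2-1$ at some time with $b>1$. Then $g>2$, and $g$ does not decrease as long as $|z|\leqslant1$ and $b\geqslant1$. During that time $z$ cannot reach the unit circle, because there $\sigma>0$ implies $g=2(1-\sigma)/\sqrt{1-\sigma^2}<2$. Since $k\geqslant\cH_a$, $b$ falls to $1$ no later than $s_a$, and at that moment we still have $g>2$. But Eq.~\eqref{inv} with $b=1$ says that $g<2$. This contradiction proves Eq.~\eqref{zb}.

\end{document}
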